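\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{question*}{Question}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A short proof of Kozma's theorem on the spectral profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kozma showed that the spectral profile bound on the $L^\infty$ mixing time of a reversible chain loses at most a $\log\log$ factor, and that this loss can occur. We give short, self-contained proofs of both facts. They determine the constant in front of the $\log\log$, and the example is transitive, which answers a question of Kozma.
\end{abstract}

\maketitle

\section{Introduction}

A random walk mixes quickly if it escapes quickly from small sets. Lov\'asz and Kannan \cite{LK99} and Morris and Peres \cite{MP05} turned this principle into bounds on the mixing time, measuring the rate of escape by conductance. Goel, Montenegro and Tetali \cite{GMT06} obtained a finer bound by measuring it with eigenvalues, as Grigor'yan \cite{G94} had done on manifolds. Kozma \cite{K07} then determined how far their bound can be from the truth. The purpose of this note is to simplify his proof.

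We begin with the notation. Throughout, $G$ is a finite connected graph on at least two vertices, with symmetric weights $\omega(x,y)\ge0$; loops are allowed. With $\omega(x)=\sum_y\omega(x,y)$, put
\[
K(x,y)=\frac{\omega(x,y)}{\omega(x)},\qquad
\pi(x)=\frac{\omega(x)}{\sum_y\omega(y)},\qquad
\pi_*=\min_x\pi(x).
\]
Inner products, norms, means and variances of functions on $G$ are taken with respect to $\pi$, and logarithms are natural. The Laplacian $\Delta=I-K$ is self-adjoint and annihilates constants. The continuous-time walk makes steps according to $K$ at rate one, so its transition matrix is $H_t=e^{-t\Delta}$. We write $h_t(x,y)=H_t(x,y)/\pi(y)$ for the density, and define the $L^\infty$ mixing time by
\[
\tau_\infty=\inf\Big\{t>0:\ \max_{x,y}|h_t(x,y)-1|\le\tfrac12\Big\}.
\]

For nonempty $A\subset G$ and for $r\ge\pi_*$ let
\[
\lambda(A)=\inf_f\frac{\langle\Delta f,f\rangle}{\Var f},\qquad
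\Lambda(r)=\min_{0<\pi(A)\le r}\lambda(A),
\]
where $f$ ranges over the nonconstant, nonnegative functions vanishing outside $A$. The function $\Lambda$ is called the \emph{spectral profile}. The bound of \cite[theorem 1.1]{GMT06} reads
\[
\tau_\infty\le\rho,\qquad\text{where}\qquad
\rho:=\int_{4\pi_*}^{8}\frac{2\,dr}{r\Lambda(r)}.
\]

\subsection{}

How large can $\rho/\tau_\infty$ be? Theorems 1 and 2 of \cite{K07} say that the worst case is of order $\log\log(1/\pi_*)$. We prove them in the following form.

\begin{thm}\label{thm:upper}
Every $G$ satisfies
\[
\rho\le\big(2\log\log(1/\pi_*)+11\big)\,\tau_\infty .
\]
\end{thm}

In particular $\rho<C\tau_\infty\log\log(1/\pi_*)$ with an absolute constant $C$ whenever $\pi_*\le\frac13$, which covers all graphs with three or more vertices. (Such a proviso is implicit in \cite{K07}, as the double logarithm is negative at $\pi_*=\frac12$.)

Call $G$ \emph{transitive} if its weight-preserving permutations act transitively on the vertices.

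\begin{thm}\label{thm:example}
For every integer $k\ge4$ there is a transitive graph $G_k$ with $n_k=k^k$ vertices and $\pi_*=1/n_k$ for which
\[
\rho\ge\tfrac12\,\tau_\infty\log\log n_k .
\]
Moreover, $\rho\ge(2-o(1))\,\tau_\infty\log\log n_k$ as $k\to\infty$.
\end{thm}

Thus the constant $2$ in theorem \ref{thm:upper} is optimal. Kozma's graphs are weighted, like ours, but they are not transitive, and he asked whether they could be made so \cite[\S1.1]{K07}. Theorem \ref{thm:example} shows that they can.

The walk on $G_k$ takes one sentence to describe. \emph{The state is a word of length $k$, and a step consists of choosing $j\in\{0,\dots,k-1\}$ uniformly, keeping the first $j$ letters and retyping the others at random.} A prefix of length $j$ is disturbed at rate $j/k$, so it contributes about $k/j$ to $\rho$, in units of the logarithm of the alphabet size. These contributions add up to $k\log k$. The walk, however, does not have to forget its prefixes one after another, and in the same units it mixes in time about $k$.

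Two ideas here come from Kozma's example. One is that a set of measure $r$ should be left at a rate proportional to $\log(1/r)$. The other is to use moves that completely randomize the position within a block, and to classify trajectories by the coarsest such move. Kozma gives each scale $r$ a separate piece of the graph, with its own sizes and weights, and then follows three kinds of moves through a case analysis. We nest all the scales in a single space, and the case analysis is replaced by one geometric series. The resulting walk is a finite version of the hierarchical walks on groups and ultrametric spaces, whose explicit solvability is well known \cite{BBP13,BGPW14}. In particular, Bendikov, Bobikau and Pittet \cite{BBP13} computed the spectral profile of such walks on infinite locally finite groups. As far as we know, they have not previously been applied to Kozma's theorem.

Kozma deduces theorem \ref{thm:upper} from a heat kernel lower bound \cite[lemma 3.1]{GMT06} for small sets, together with a spectral gap estimate for large ones. We use instead Jensen's inequality for the spectral measure, a standard way of extracting functional inequalities from heat kernel bounds (see Coulhon \cite{C96}). Applied to a centred function, it handles sets of all sizes at once. Neither of our proofs uses any result from the papers cited.

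\subsection{}

Kozma also asked for an example that is unweighted and of bounded degree, and he conjectured that among such graphs the order of $\tau_\infty$ is preserved by rough isometries. Hermon \cite{H18}, working with lazy simple random walk, found such an example and disproved the conjecture. His construction builds on Kozma's and is considerably more elaborate. In another direction, Karimian Sichani and Smith \cite{KS24} carried Kozma's upper bound over to continuous state spaces.

Hermon's graphs have bounded degree but are not transitive, while ours are transitive but weighted and of unbounded degree. We do not know the answer to the following.

\begin{question*}
Can $\rho/\tau_\infty$ be of order $\log\log|G|$ along a sequence of unweighted transitive graphs of bounded degree?
\end{question*}

\section{Proofs}

\begin{proof}[Proof of theorem \ref{thm:upper}]
Write $\tau=\tau_\infty$. By continuity, $|h_\tau(x,y)-1|\le\frac12$ for all $x,y$. Let $\pi(A)\le r$, let $f\ge0$ vanish outside $A$ and have variance $1$, and let $g=f-\langle f,1\rangle$. Then $\|g\|_1\le\|g\|_2=1$. Also, $g$ has mean zero and its positive part $g_+$ vanishes outside $A$, so $\|g\|_1=2\|g_+\|_1\le2\sqrt r$ by Cauchy--Schwarz.

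Expand $g$ in an orthonormal eigenbasis of $\Delta$. The squares of the coefficients sum to $1$, so Jensen's inequality gives $e^{-\tau\langle\Delta g,g\rangle}\le\langle H_\tau g,g\rangle$. As $\langle\Delta g,g\rangle=\langle\Delta f,f\rangle$ and $g$ has mean zero, this says that
\[
e^{-\tau\langle\Delta f,f\rangle}
\le\sum_{x,y}\big(h_\tau(x,y)-1\big)g(x)g(y)\pi(x)\pi(y)
\le\tfrac12\|g\|_1^2\le\min\big\{2r,\tfrac12\big\}.
\]
Taking the infimum over $f$ and $A$, we find that
\[
\tau\Lambda(r)\ge\log\max\Big\{\frac1{2r},\,2\Big\}.
\]
Insert this in the definition of $\rho$, and then lower the endpoint $4\pi_*$ to $\pi_*/2$, which is at most $\frac14$. We get
\[
\frac\rho\tau\le\int_{\pi_*/2}^{1/4}\frac{2\,dr}{r\log\frac1{2r}}+\int_{1/4}^{8}\frac{2\,dr}{r\log2}
=2\log\log\frac1{\pi_*}-2\log\log2+10.
\]
Since $-2\log\log 2<1$, the theorem follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:example}]
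Fix $q\ge4$; at the end we will take $q=k$. The vertices are the words in $(\mathbb Z/q\mathbb Z)^k$. For $0\le j\le k$ let $E_j(x,y)=q^{j-k}$ if $x$ and $y$ have the same first $j$ letters, and $E_j(x,y)=0$ otherwise. The weights are
\[
\omega=\frac1k\sum_{j=0}^{k-1}E_j .
\]
This matrix is positive, symmetric, stochastic and invariant under translations. Hence the graph is connected and transitive, $K=\omega$, and $\pi\equiv q^{-k}$. As an operator, $E_j$ is conditional expectation given the first $j$ letters. So it is an orthogonal projection, $E_k=I$, and $E_iE_j=E_{\min\{i,j\}}$.

We first bound the mixing time. The walk applies each of $E_0,\dots,E_{k-1}$ at rate $1/k$, independently. Let $J$ be the smallest index used by time $t$, with $J=k$ if no step has been made. The product of the matrices used is $E_J$, and therefore
\[
H_t=\sum_{j=0}^k\mathbb P(J=j)\,E_j,\qquad
\mathbb P(J=j)\le\mathbb P(J\ge j)=e^{-jt/k}.
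\]
The density $E_j(x,y)/\pi(y)$ is identically $1$ for $j=0$, and is either $0$ or $q^j$ for $j\ge1$. Consequently
\[
|h_t(x,y)-1|\le\sum_{j=1}^k e^{-jt/k}q^j .
\]
At $t=k\log(3q)$ the right side is less than $\sum_{j\ge1}3^{-j}=\frac12$, so
\begin{equation}\label{eq:tau}
\tau_\infty\le k\log(3q).
\end{equation}

Next we bound the profile. For $1\le j\le k-1$ let $f$ be the indicator of the set of words beginning with $j$ zeros, a set of measure $q^{-j}$. If $i\ge j$ then $E_if=f$. If $i<j$ then $\langle f-E_if,f\rangle=\Var f-\Var(E_if)\le\Var f$. Averaging over $i\in\{0,\dots,k-1\}$ gives $\langle\Delta f,f\rangle\le\frac jk\Var f$, and so
\[
\Lambda(r)\le j/k\qquad\text{for all }r\ge q^{-j}.
\]
Because $q\ge4$, the intervals $[q^{-j},q^{1-j}]$ with $1\le j\le k-1$ lie in $[4\pi_*,8]$. Thus
\begin{equation}\label{eq:rho}
\rho\ge\sum_{j=1}^{k-1}\frac kj\int_{q^{-j}}^{q^{1-j}}\frac{2\,dr}r
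=2k\log q\sum_{j=1}^{k-1}\frac1j\ge2k\log q\,\log k .
\end{equation}

Now take $q=k$, so that $\log\log n_k=\log k+\log\log k$. By \eqref{eq:tau} and \eqref{eq:rho},
\[
\frac\rho{\tau_\infty}\ge\frac{2(\log k)^2}{\log(3k)}=(2-o(1))\log\log n_k .
\]
For every $k\ge4$ the middle expression is at least $\log k\ge\frac12\log\log n_k$, which completes the proof.
\end{proof}

\end{document}
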